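# Phase transitions in graph laws for decomposable models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how decomposable (chordal) graphs on $n$ vertices behave under the priors used in Bayesian model selection. We count the decomposable graphs with $m$ edges to exponential order. We show that a uniformly chosen one has a discontinuous transition at $m=n+\lambda_c n^{2/3}\log n$, with $\lambda_c\approx0.4503$, where its clique number jumps from at most $4$ to order $n^{1/3}$. It becomes a split graph at $m=\frac32n\log n$, which gives the sparse form of a theorem of Bender, Richmond and Wormald. Consequently, every prior that depends only on the number of edges gives vanishing probability to clique numbers between $5$ and $0.88n^{1/3}$. Moreover, the Erdős–Rényi law conditioned on decomposability has a first-order transition at edge probability $\log n/\sqrt{2n}$, beyond which single-edge samplers are metastable.

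## 1. Introduction

A decomposable graphical model consists of a chordal graph and a distribution that factorises over its cliques and separators. Under the hyper Markov priors of Dawid and Lauritzen (1993), the marginal likelihood factorises in the same way. A Bayesian comparison of such models then needs one further ingredient: a prior over the graphs, or *graph law*.

Byrne and Dawid (2015) showed that a conditional independence requirement on the graph, the structural Markov property, singles out an exponential family of graph laws; Green and Thomas (2018) characterised a larger family. The former contains the two usual choices, the uniform law [Giudici and Green (1999)] and the Erdős–Rényi law conditioned on decomposability [Jones et al. (2005)]. Armstrong et al. (2009) instead specify the distribution of the number of edges. All three laws give equal probability to graphs with equally many edges, and their parameters are meant to control sparsity. What graphs they actually produce has been studied mainly by simulation [Armstrong et al. (2009), Bornn and Caron (2011)].

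The rigorous results concern two extremes. Bender, Richmond and Wormald (1985) proved that almost every decomposable graph is split, a statement about graphs with roughly $n^2/4$ edges. Castellví et al. (2023) enumerated decomposable graphs whose clique number is bounded in advance. Exact counting algorithms are due to Wormald (1985) and Hébert-Johnson, Lokshtanov and Vigoda (2023). To our knowledge, neither the asymptotic number nor the typical structure of decomposable graphs with a given number of edges has been determined in the range between these extremes.

Such questions have been studied for other classes, including triangle-free graphs [Osthus, Prömel and Taraz (2003)] and disjoint unions of cliques [Gösgens et al. (2024)]. The closest work is that of Morris, Samotij and Saxton (2018) on graphs with no induced $4$-cycle. These are typically close to split when $n^{4/3}\log^4n\le m=o(n^2)$, and the count of split graphs that drives that result also governs our densest regime. All the transitions below occur at far smaller $m$.

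The aim of this paper is to describe the evolution of a random decomposable graph as edges are added, with sharp constants at each transition. A decomposable graph cannot spread many more than $n$ edges evenly: the excess *condenses* around one large clique. As a result, no law based on the number of edges can favour graphs of, say, average degree three with small cliques. This resembles the degeneracy of exponential random graph models [Chatterjee and Diaconis (2013)], but here it is caused by decomposability alone.

Section 2 fixes notation, and Section 3 develops the counting inequalities. Section 4 contains the main results, for a fixed number of edges. Section 5 applies them to structural Markov laws and their simulation, and Section 6 discusses what remains open. The longer proofs are in the Appendix.

## 2. Background

### 2.1. Graphs

Let $V=\{1,\dots,n\}$, and let $\mathfrak U$ be the set of *decomposable* graphs on $V$, those with no induced cycle of length four or more. We write $e(G)$ for the number of edges of $G$, $q(G)$ for its number of components, and $\kappa(G)$ for its *clique number*, the size of a largest clique. A graph is *split* if some complete set contains an end of every edge. Split graphs are decomposable.

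#### 2.1.1. Perfect orderings

A vertex is *simplicial* if its neighbours form a complete set. A decomposable graph that is not complete has two nonadjacent simplicial vertices [Dirac (1961)]. Given a complete set $K$, we can therefore delete simplicial vertices outside $K$ until only $K$ is left.

Reversing this process gives a *perfect ordering starting with $K$*, in which the set $P(v)$ of earlier neighbours of each vertex $v$ is complete. We call $w_v=|P(v)|$ the *width* of $v$. Then $w_v<\kappa(G)$ and $\sum_vw_v=e(G)$. Deleting a simplicial vertex from a $2$-connected graph on at least four vertices leaves it $2$-connected. So if $G$ is $2$-connected and $|K|\ge3$, then $w_v\ge2$ for all $v\notin K$.

#### 2.1.2. Blocks

By a *block* we mean a maximal $2$-connected subgraph; edges in no block are *bridges*. A graph is decomposable if and only if its blocks are. The *rank* of a block is its number of edges, minus its number of vertices, plus one. The ranks of the blocks of $G$ sum to
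$$r(G)=e(G)-n+q(G),$$
and a block with clique number $s$ has rank at least $\binom{s-1}2$.

A *type* $\tau$ is an isomorphism class of $2$-connected decomposable graphs. Let it have $j_\tau+1$ vertices and rank $k_\tau$, and let $\gamma_\tau$ be its number of labellings divided by $j_\tau!$. The triangle $\triangle$ is the only type of rank one, and $\gamma_\triangle=1/2$.

The *profile* $a=(a_\tau)$ of a graph records how many blocks of each type it has. A connected graph on $\nu$ vertices with profile $a$ has $b=\nu-1-\sum a_\tau j_\tau$ bridges. If $b\ge 0$, the number of such labelled graphs is
$$\frac{(\nu-1)!\,\nu^{\,b+\sum a_\tau-1}}{b!}\prod_\tau\frac{\gamma_\tau^{a_\tau}}{a_\tau!}.\tag{2.1}$$
This is the classical block-tree formula [Husimi (1950); see Leroux (2004)].

### 2.2. Graph laws

Byrne and Dawid (2015, Theorem 3.15) proved that the structurally Markov laws with support $\mathfrak U$ are exactly the *clique exponential* laws. These have a parameter $(\omega_A)_{A\subseteq V}$, and by their Lemma 3.12 the density can be written, for any perfect ordering starting with $K$, as
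$$\pi_\omega(G)\propto\exp\Big\{\omega_K+\sum_{v\notin K}\big(\omega_{P(v)\cup\{v\}}-\omega_{P(v)}\big)\Big\}.\tag{2.2}$$
Taking $\omega_A=\binom{|A|}2\log\rho$ gives the *binomial law*
$$\pi_\rho(G)=\rho^{e(G)}/Z(\rho).$$
This is the Erdős–Rényi law with edge probability $\rho/(1+\rho)$, conditioned on decomposability.

Let $N(m)$ be the number of graphs in $\mathfrak U$ with $m$ edges, let $N(m,s)$ count those with clique number $s$, and let $\tilde G_m$ be uniform on the $N(m)$ graphs. An *edge-count law* is one whose density depends only on $e(G)$, that is, a mixture of the laws of the $\tilde G_m$.

### 2.3. Asymptotic notation

Limits are taken as $n\to\infty$, and *whp* means with probability tending to one. The letters $c$ and $C$ denote positive constants that may change between occurrences, and $(x)_j$ is a falling factorial. Our results hold along every sequence of parameters satisfying their hypotheses. They therefore hold uniformly, and in proofs we may pass to subsequences.

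## 3. Counting decomposable graphs

### 3.1. Widths

The following encoding underlies all our upper bounds.

**Lemma 3.1.** *Fix a set $K$ of $s$ vertices and integers $w_v\ge0$ for $v\notin K$. The number of graphs having a perfect ordering starting with $K$ with these widths is at most $\prod_{v\notin K}f_v$, where*
$$f_v=\binom s{w_v}+\sum_{u\notin K}\binom{w_u}{w_v-1}.$$
*The first term accounts for the case $P(v)\subseteq K$, and the second for $P(v)\not\subseteq K$.*

*Proof.* If $P(v)\subseteq K$, record $P(v)$. Otherwise its last element $u$ lies outside $K$, and $P(v)\setminus\{u\}\subseteq P(u)$. In that case record $u$, together with the positions of $P(v)\setminus\{u\}$ in the increasing list of the labels in $P(u)$. Since $u$ precedes $v$, these records determine every $P(v)$ recursively. ∎

**Lemma 3.2.** *Suppose that the widths come from a graph with $m$ edges in which $K$ is a largest clique, and let $\bar s\ge s$. Then $f_v\le n\binom s{w_v}$. Moreover, $f_v=1$ if $w_v=0$, $f_v=n$ if $w_v=1$, and $f_v\le(m/\bar s)\binom{\bar s}{w_v-1}$ if $w_v\ge2$. Consequently, for every $z>0$,*
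$$N(m,s)\le\binom ns z^{-m+\binom s2}\Big\{1+nz+\frac ms z(1+z)^s\Big\}^{n-s}.\tag{3.1}$$

*Proof.* The first bound follows from $w_u\le s-1$. The vertices of $K$ have widths $0,\dots,s-1$, so for $w_v\ge1$ we have $f_v=\sum_{u\in V}\binom{w_u}{w_v-1}$. Now use $\binom{w_u}i\le(w_u/\bar s)\binom{\bar s}i$ for $i\ge1$, and $\sum_uw_u=m$. To obtain (3.1), sum over $K$ and over widths with total $m-\binom s2$. ∎

### 3.2. Block weights

Let $\beta_{k,s}$ be the sum of $\gamma_\tau$ over the types of rank $k$ and clique number $s$. Define $\beta_{k,\le s}$ and $\beta_k$ by summing over clique numbers at most $s$ and over all clique numbers, respectively. For $s\ge3$, put
$$y_s=\frac s{\log(s/\log s)},\qquad u_s=\frac{e^{-4/\log s}}{y_s}.$$

**Lemma 3.3.** *A block of rank $k$ has at most $k+2$ vertices. Furthermore:*

(i) *if $3\le s\le\bar s$, then $\beta_{k,s}\le\dfrac{k+2}{s!}\,y_{\bar s}^{\,k-\binom{s-1}2}e^{3k/\log\bar s}$;*

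(ii) *$\beta_k\le\{Ck/\log^3(k+1)\}^{k/2}$.*

*Proof.* Take a block of rank $k$ with a largest clique $K$ of size $s$ and $i$ other vertices. Each of the latter has width at least two, and
$$\sum_{v\notin K}(w_v-1)=k':=k-\tbinom{s-1}2.$$
Hence $s+i\le k+2$, and the block has at most $3k$ edges. By Lemmas 3.1 and 3.2, the number of such labelled blocks is at most
$$\binom{s+i}s z^{-k'}\{(3k/\bar s)e^{\bar sz}\}^i$$
for any $z>0$. Divide by $(s+i-1)!$, sum over $i$, and take $z=1/y_{\bar s}$, so that $e^{\bar sz}=\bar s/\log\bar s$. This gives (i).

For (ii) we may assume that $k$ is large. By (i) with $\bar s=s$,
$$\beta_k\le C^k\max_sy_s^{\,k-\binom{s-1}2}.$$
Write $s=\sigma(k/\log k)^{1/2}$. Then $y_s\le C\max(1,\sigma)(k/\log^3k)^{1/2}$. If $\sigma\ge1$, we also have $\binom{s-1}2\log y_s\ge c\sigma^2k$. The result follows because $\sigma e^{-c\sigma^2}$ is bounded. ∎

**Lemma 3.4.** *There is a constant $\delta_0>0$ such that, with $k^*(u)=\delta_0u^{-2}\log^3(1/u)$, the following hold for each fixed $p\ge1$ as $u\to0$.*

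(i) *Uniformly in $s$ with $u\le u_s$,*
$$\sum_{k\ge p}\beta_{k,\le s}u^k=O(u^p),\qquad\sum_k\beta_{k,s}u^k\le C(\log s)^2y_s^{-\binom{s-1}2}.$$

(ii) *We have $\beta_ku^k\le2^{-k}$ for $k\le k^*(u)$, and $\sum_{p\le k\le k^*(u)}k\beta_ku^k=O(u^p)$.*

*Proof.* By Lemma 3.3(ii), $k\beta_ku^k\le(Cu\sqrt k)^k$. This is $O(u^p)$ for $p\le k<2p$, and at most $(Cu^{1/2})^k$ for $2p\le k\le1/u$. So the range $k\le1/u$ contributes $O(u^p)$ to both of the sums starting at $p$.

For (i), Lemma 3.3(i) gives $\beta_{k,\le s}u^k\le(k+2)e^{-k/\log s}$. Since $1/u\ge s/\log s$, we have $\log s\le Cu^{-1/2}$, so the terms with $k>1/u$ are negligible. The same bound holds for $\beta_{k,s}u^k$ with the extra factor $y_s^{-\binom{s-1}2}$, which gives the second estimate.

For (ii), if $k\le k^*(u)$, then $k/\log^3(k+1)\le C\delta_0u^{-2}$. Choose $\delta_0$ small and apply Lemma 3.3(ii). ∎

### 3.3. Changing the profile

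Let $M(a,q)$ be the number of graphs on $V$ with profile $a$ and $q$ components. Each has $n-q+r(a)$ edges, where $r(a)=\sum a_\tau k_\tau$. We write $a+\tau$ for the profile with one more block of type $\tau$.

**Lemma 3.5.** *For all $a$, $q$ and $\tau$:*

(i) $(a_\tau+1)M(a+\tau,q)\le n\gamma_\tau M(a,q)$;

(ii) $(a_\triangle+1)M(a+\triangle,q)\ge\frac12\{n-3q-4r(a)\}M(a,q)$;

(iii) $qM(a,q+1)\le M(a,q)$.

*Proof.* The left side of (i) counts graphs with a marked block of type $\tau$. Fix the vertex sets and the profiles of the components, and apply (2.1) to the component containing the mark. This gives
$$(a_\tau+1)M(a+\tau,q)=\gamma_\tau\sum_G\ \sum_{\text{components of }G}\nu^{1-j_\tau}(b)_{j_\tau}.$$
Here $G$ ranges over the graphs counted by $M(a,q)$, and $\nu$ and $b$ are the numbers of vertices and bridges of the component.

Each summand is at most $\nu$, which proves (i). For the triangle, the summand is $b(b-1)/\nu\ge2b-\nu-1$. Since $j_\tau\le2k_\tau$, the graph $G$ has at least $n-q-2r(a)$ bridges, which proves (ii).

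Part (iii) is the bridge-adding argument of McDiarmid, Steger and Welsh (2005). A graph with $q+1$ components can be given a new bridge in at least $q(n-q)$ ways, while a graph with $q$ components has at most $n-q$ bridges. ∎

There are $n^{n-2}$ trees on $V$, so (i) and (iii) give
$$M(a,q)\le M(0,q)\prod_\tau\frac{(n\gamma_\tau)^{a_\tau}}{a_\tau!},\qquad M(0,q)\le\frac{n^{n-2}}{(q-1)!}.\tag{3.2}$$

## 4. Laws with a fixed number of edges

Throughout this section, $\ell=m-n$ denotes the *excess*.

### 4.1. Enumeration

**Theorem 4.1.** (i) *If $n^{3/5}\le\ell\le\frac12n\log n$, then*
$$\log N(m)=n\log n+\ell\max_{0\le\theta\le1}\Phi(\theta)+o(\ell),$$
*where*
$$\Phi(\theta)=\frac\theta2\log\frac{8\theta\ell}{e\log^3\ell}+(1-\theta)\log\frac{en}{2(1-\theta)\ell}.$$
*If in addition $\ell/(n^{2/3}\log n)\to\infty$, then*
$$N(m)=n^n\Big(\frac{8\ell}{e\log^3\ell}\Big)^{\ell/2}e^{o(\ell)}.\tag{4.1}$$

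(ii) *If $\ell\ge\frac12n\log n$ and $m=o(n^2)$, then*
$$N(m)=\Big(\frac{2en^2}{m\log(n^2/m)}\Big)^{m/2}e^{o(m)}.$$

*Proof.* See the Appendix. ∎

The graphs that give the lower bound in (i) spend a fraction $\theta$ of the excess on one large block and the rest on triangles. The large block is a split graph on about $2\theta\ell/\log\ell$ vertices. It runs out of vertices at $\ell\sim\frac12n\log n$, where (ii) takes over.

**Remark.** Armstrong et al. (2009) found empirically that $\log N(m)$ is concave in $m$, and used this in estimating it. By (4.1), concavity fails for all large $n$.

### 4.2. The giant clique

Let $\theta_c\approx0.5828$ be the root in $(0,1)$ of $1-\theta=e^{-3\theta/2}$, and put
$$\lambda_c=\frac{e^{\theta_c}}{3(4\theta_c)^{1/3}}\approx0.4503.$$
For $\lambda\ge\lambda_c$, let $\theta_\lambda$ be the larger root in $(0,1)$ of $\theta(1-\theta)^2=1/(108\lambda^3)$. It increases from $\theta_c$ towards $1$.

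**Theorem 4.2.** *Suppose that $m=o(n^2)$ and $\ell/(n^{2/3}\log n)\to\lambda\in[-\infty,\infty]$. Then the following hold whp.*

(i) *If $\lambda<\lambda_c$, every block of $\tilde G_m$ has rank at most $3$, and so $\kappa(\tilde G_m)\le4$.*

(ii) *If $\lambda_c<\lambda<\infty$, then $\kappa(\tilde G_m)=(1+o(1))(3\lambda\theta_\lambda)^{1/2}n^{1/3}$.*

(iii) *If $\lambda=\infty$, then*
$$\kappa(\tilde G_m)=(1+o(1))\Big(\frac{2\ell}{\log\min(\ell,n^2/\ell)}\Big)^{1/2}.$$

*If $\lambda=\lambda_c$, then whp one of the conclusions of* (i) *and* (ii) *holds.*

*Proof.* See the Appendix. ∎

The jump of $\theta$ from $0$ to $\theta_c$ is analogous to the formation of a droplet in a supersaturated vapour [Biskup, Chayes and Kotecký (2002)]. It has the following consequence for priors.

**Corollary 4.3.** *Uniformly over all edge-count laws $\pi$,*
$$\pi\{5\le\kappa(G)\le0.88n^{1/3}\}\to0,$$
*and, for each $\varepsilon>0$,*
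$$\pi\{e(G)\ge(1+\varepsilon)n,\ \kappa(G)\le(\varepsilon n/\log n)^{1/2}\}\to0.$$

*Proof.* It suffices to consider $\tilde G_m$ for an arbitrary sequence $m$. If $m>n^{3/2}$, then $\kappa\ge m/n>\sqrt n$. Otherwise pass to a subsequence on which $\lambda$ exists, and apply Theorem 4.2, noting that $(3\lambda_c\theta_c)^{1/2}>0.88$. ∎

**Example 4.1.** A uniformly chosen decomposable graph of average degree three has $\ell=n/2$. Whp it contains a clique of size $(1+o(1))(n/\log n)^{1/2}$.

### 4.3. Split graphs

The number of pairs $(K,G)$ in which $G$ has $m$ edges and $K$ is a complete set of size $s$ meeting every edge is
$$S(s)=\binom ns\binom{s(n-s)}{m-\binom s2}.$$

**Theorem 4.4.** *Let $\varepsilon>0$, $\ell\ge\frac12n\log n$ and $m=o(n^2)$.*

(i) *If $m\le(\frac32-\varepsilon)n\log n$, then whp $\tilde G_m$ is not split.*

(ii) *If $m\ge(\frac32+\varepsilon)n\log n$, then whp $\tilde G_m$ is split, and $N(m)=(1+o(1))\sum_sS(s)$.*

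*Proof.* See the Appendix. ∎

## 5. Structural Markov laws

### 5.1. The binomial law

Multiplying Lemma 3.5(i) by $\rho^{n-q+r(a)+k_\tau}$ and summing shows that, under $\pi_\rho$,
$$\mathbb E[\text{number of blocks of rank }k]\le n\beta_k\rho^k.\tag{5.1}$$
The same inequality holds conditionally on any upper bound for the ranks of the blocks, since removing a block preserves such a bound.

**Theorem 5.1.** *Let $\rho_c=\log n/\sqrt{2n}$, fix $\varepsilon\in(0,1)$, and let $\tilde G\sim\pi_\rho$.*

(i) *If $\rho\le(1-\varepsilon)\rho_c$, then whp $\kappa(\tilde G)\le3$, and $e(\tilde G)\le n+O_P(n\rho)$.*

(ii) *If $\rho\ge(1+\varepsilon)\rho_c$ and $\rho\to0$, then whp*
$$e(\tilde G)=(1+o(1))\frac{n^2\rho^2}{\log(1/\rho)},\qquad\kappa(\tilde G)=(1+o(1))\frac{n\rho}{\log(1/\rho)}.$$
*Moreover, $\log Z(\rho)=(\frac12+o(1))n^2\rho^2/\log(1/\rho)$.*

*Proof.* See the Appendix. ∎

Thus, as $\rho$ crosses $\rho_c$, the average degree jumps from at most $2+o(1)$ to about $2\log n$, and the clique number from at most $3$ to about $\sqrt{2n}$. By Theorem 4.4, the graph becomes split at $\rho\sim\frac{\sqrt3}2\log n/\sqrt n$.

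**Example 5.1.** The edge probability $2/(n-1)$ used by Jones et al. (2005) falls under (i). Raising it as far as $n^{-1/2}$ still gives only a forest with $O_P(\sqrt n)$ additional edges.

### 5.2. Metastability

The sampler of Giudici and Green (1999) adds or removes one edge at a time. Kijima et al. (2008) showed that such chains can mix slowly under constraints on the edges. We show that, with no constraints, they can miss the transition altogether.

**Theorem 5.2.** *Fix $\varepsilon,\alpha>0$, and let $(1+\varepsilon)\rho_c\le\rho\le n^{-\alpha}$. Let $\mathfrak T$ be the set of graphs whose blocks all have rank at most $k^*(\rho)$.*

(i) *We have $\pi_\rho(\mathfrak T)\to0$. Conditionally on $\mathfrak T$, whp there are at most $(1+o(1))n$ edges and the clique number is bounded.*

(ii) *Any Markov chain with stationary law $\pi_\rho$ that changes at most one edge per step, started from $\pi_\rho(\cdot\mid\mathfrak T)$, whp stays in $\mathfrak T$ for $\exp(c\rho^{-2}\log^3n)$ steps. Its mixing time is therefore at least this large.*

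*Proof.* Condition on $\mathfrak T$. By (5.1) and Lemma 3.4(ii), the expected total rank is $O(n\rho)=o(n)$, and the expected number of blocks of rank above $1/\alpha$ is $o(1)$. Unconditionally there are whp at least $n\log n$ edges, by Theorem 5.1(ii). This proves (i).

Deleting an edge cannot increase the largest rank. An added edge that is not a bridge lies in a triangle, by decomposability. It therefore merges at most two blocks or bridges, and increases their total rank by one. So the chain can leave $\mathfrak T$ only from a graph with a block of rank at least $(k^*(\rho)-1)/2$.

By (5.1) and Lemma 3.4(ii), such graphs have conditional probability at most $4n2^{-k^*(\rho)/2}$. At every time, the law of the chain is bounded above by $\pi_\rho/\pi_\rho(\mathfrak T)$. The probability of leaving within $t$ steps is therefore at most $4nt\,2^{-k^*(\rho)/2}$, which proves (ii). ∎

When $\rho$ is of order $\rho_c$, this lower bound is $\exp(cn\log n)$.

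### 5.3. Other clique exponential laws

One might hope to prevent condensation by penalising large cliques directly. No fixed polynomial penalty does so.

**Theorem 5.3.** *Let $\omega_A=\omega_{|A|}$, where $(\omega_k)_{k\ge0}$ is a fixed sequence with $\omega_k=O(k^p)$ for some $p\ge1$. For each $0<\varepsilon<1/(p+1)$,*
$$\pi_\omega\{\kappa(G)\le n^{1/(p+1)-\varepsilon}\}\le(C/n)^n.$$

*Proof.* Put $s=\lfloor n^{1/(p+1)-\varepsilon}\rfloor$, $s'=\lfloor n^{1/(p+1)}\rfloor$ and
$$A(x)=\sum_{w<x}\binom xw e^{\omega_{w+1}-\omega_w}.$$
By (2.2), Lemma 3.1 and the first bound of Lemma 3.2, the graphs with clique number at most $s$ have total weight at most $e^{O(n)}\{nA(s)\}^n$.

Now fix a complete set of size $s'$, and join each other vertex to a proper subset of it. These graphs have total weight $e^{\omega_{s'}}A(s')^{n-s'}\ge e^{-O(n)}A(s')^n$, because $|\log A(s')|=O(s'^p)$.

Let $w_0=\lceil3/\varepsilon\rceil$. For $w\ge w_0$ we have $\binom sw\le(s/s')^w\binom{s'}w\le n^{-2}\binom{s'}w$. The remaining terms of $A(s)$ sum to $O(s^{w_0})=O(n^{-2}A(s'))$. Hence $A(s)=O(n^{-2}A(s'))$, and the result follows. ∎

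**Example 5.2.** Byrne and Dawid (2015, Example 3.6) combine an edge weight with a linear penalty on cliques of size greater than two, in order to favour forests. Here $p=2$. For any fixed values of the two parameters, the clique number whp exceeds $n^{1/3-\varepsilon}$.

## 6. Discussion

For large $n$, the number of edges is a poor device for controlling a decomposable model. Every law based on it produces either graphs with very few cycles or graphs with a clique of polynomial size. A hard bound on the clique size behaves differently: the uniform law under such a bound has linearly many cliques of each permitted size, with Gaussian fluctuations [Castellví et al. (2023)].

### 6.1. Open questions

We have not determined the widths of the transition windows, or $N(m)$ when $m$ is of order $n^2$. The error terms in Theorem 4.1 decay only logarithmically, so the thresholds should not be read as accurate numerical values for moderate $n$.

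Our results concern priors. Under compatible sampling the posterior is again clique exponential, but its parameter is random and is not a function of $|A|$ alone. It would be useful to know how much data is needed to remove the giant clique.

### 6.2. Computation

Theorem 5.2 shows that a long run of a single-edge sampler can report tree-like graphs when the target law gives them almost no mass. The theorem does not cover the multiple-edge moves of Green and Thomas (2013), and we do not know whether those can cross the barrier.

## Appendix: Proofs

### Proof of Theorem 4.1(i)

Put $s_*=(2\ell/\log\ell)^{1/2}$ and $s_0=\lceil s_*/\log\ell\rceil$.

*Upper bound.* Let $s_0\le s\le\sqrt{2m}+1$, and put $\sigma=s/s_*$ and $u=\min(2\ell/n,u_s)$. Note that $u\to0$ uniformly in $s$.

A graph counted by $N(m,s)$ with $q$ components has total rank $\ell+q$. It has a block of clique number $s$ and none of larger clique number. Marking that block and using (3.2), we obtain
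$$N(m,s)\le\sum_{q\ge1}\frac{n^{n-2}u^{-\ell-q}}{(q-1)!}\Big(n\sum_k\beta_{k,s}u^k\Big)\exp\Big(n\sum_k\beta_{k,\le s}u^k\Big).$$
By Lemma 3.4(i), the last exponent is $nu/2+O(nu^2)$. Also $nu^2\le2\ell u=o(\ell)$ and $1/u=O(n/\ell+\sqrt m)=o(\ell)$. Therefore
$$\log N(m,s)\le n\log n+\ell\log\frac1u+\frac{nu}2-\binom{s-1}2\log y_s+o(\ell).$$
For $s=s_0$, this also bounds the number of all graphs with $m$ edges and clique number at most $s_0$. To see this, omit the marked block, and note that $s_0^2\log y_{s_0}=o(\ell)$.

Our choice of $u$ gives
$$\log\frac1u+\frac{nu}{2\ell}=\max_{0\le\theta\le1}\Big\{\theta\log\frac1{u_s}+(1-\theta)\log\frac{en}{2(1-\theta)\ell}\Big\},$$
the maximum being attained at $1-\theta=\min\{1,nu_s/(2\ell)\}$. Since $\log(s/\log s)\ge(\frac12-o(1))\log\ell$, we also have
$$\log\frac1{u_s}\le\log\sigma+\frac12\log\frac{8\ell}{\log^3\ell}+o(1),\qquad\binom{s-1}2\log y_s\ge(1-o(1))\frac{\sigma^2\ell}2.$$
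Combining these estimates,
$$\frac1\ell\log\frac{N(m,s)}{n^n}\le\max_\theta\{\Phi(\theta)-D(\theta,\sigma)\}+o(1+\sigma^2),\tag{A.1}$$
where
$$D(\theta,\sigma)=\tfrac12\{\sigma^2-\theta-\theta\log(\sigma^2/\theta)\}.$$
The function $D$ is nonnegative, vanishes only at $\sigma^2=\theta$, and is at least $\sigma^2/4$ for large $\sigma$. Summing over $s$ gives the upper bound.

*Lower bound.* We first construct large blocks. For large $k$, take a complete set $K$ of size $s=\lfloor(2k/\log k)^{1/2}\rfloor$ and $i=(1+o(1))2k/\log k$ further vertices. Join each further vertex $v$ to $w_v$ vertices of $K$, where the $w_v$ are as equal as possible subject to $\sum(w_v-1)=k-\binom{s-1}2$. The resulting graphs are blocks of rank $k$, and
$$w_v=(\tfrac12+o(1))\log k,\qquad\sum w_v=k+(1+o(1))\frac k{\log k}.$$
By Stirling's formula,
$$\sum_v\log\binom s{w_v}=\frac k2\log\frac{8k}{\log^3k}+\frac{3k}2+o(k),\qquad\log(s+i-1)!=2k+o(k).$$
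Hence the sum $\Gamma$ of $\gamma_\tau$ over the types of these blocks satisfies
$$\log\Gamma\ge\frac k2\log\frac{8k}{e\log^3k}+o(k).$$
By (2.1), the number of connected graphs with one such block, $g=\ell+1-k$ triangles and no other blocks is
$$n^{n-2}\,\frac{(n-1)_x}{n^x}\,\frac{(n/2)^g}{g!}\,n\Gamma,\qquad x=2g+s+i-1.$$
All of these graphs have $m$ edges.

To choose $k$, put $R=\frac{2\ell}{en}\big(\frac{8\ell}{e\log^3\ell}\big)^{1/2}$, so that
$$\Phi(\theta)=\log\frac{en}{2\ell}+\theta\log R+\frac\theta2\log\theta-(1-\theta)\log(1-\theta).\tag{A.2}$$
We may assume that $R$ converges in $[0,\infty]$.

If the limit is finite, then $\ell=O(n^{2/3}\log n)$, and some fixed $\theta$ maximises $\Phi$ up to $o(1)$. Take $k=\lfloor\theta\ell\rfloor$, omitting the large block if $\theta=0$. Then $x=O(\ell)=o(n)$, so $(n-1)_x/n^x=e^{-O(x^2/n)}=e^{o(\ell)}$.

If $R\to\infty$, that is, if $\ell/(n^{2/3}\log n)\to\infty$, then $\max\Phi=\Phi(1)+o(1)$. Take $k=\ell+1$ and $i=\min(\lfloor2k/\log k\rfloor,n-s)$. This choice of $i$ is admissible because $\ell\le\frac12n\log n$. Then $x=o(\ell)$ and $(n-1)_x/n^x\ge e^{-x-1}$.

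In both cases we obtain $n^n\exp\{\ell\max\Phi+o(\ell)\}$ graphs. ∎

### Proof of Theorem 4.1(ii)

Put
$$d=m/n,\qquad L=\tfrac12\log(n^2/m),\qquad s_*=(m/L)^{1/2},\qquad\sigma=s/s_*.$$
Then $L\to\infty$, $L\le d$ and $\log(s_*/d)=L':=L-\frac12\log L$.

Take $z=d/s$ in (3.1). As $s\le\sqrt{2m}+1$, we have $nz=m/s\ge\sqrt n$, and also $e^d\ge\sqrt n$. The expression in braces is therefore at most $3(md/s^2)e^d=3dLe^d/\sigma^2$. Since $\log(3dL)=o(d)$ and $s\log n=o(m)$,
$$\begin{aligned}\frac1m\log N(m,s)&\le\Big\{1-\frac1m\binom s2\Big\}(L'+\log\sigma)+1-\frac2d\log\sigma+o(1)\\&\le L'+1+\Big(1-\frac2d\Big)\log\sigma-\frac{\sigma^2}2+o(1+\sigma^2).\end{aligned}\tag{A.3}$$
This is at most $L'+\frac12+o(1)$, and is smaller by a positive constant when $\sigma$ is bounded away from $1$.

Conversely, fix a complete set of size $s=\lfloor s_*\rfloor$. The remaining $m'=m-\binom s2=m\{1-(1+o(1))/(2L)\}$ edges can be placed between this set and its complement in
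$$\binom{s(n-s)}{m'}=\exp\{m'(L'+1+o(1))\}=\exp\{m(L'+\tfrac12+o(1))\}$$
ways. Finally, $e^{2L'+1}=2en^2/\{m\log(n^2/m)\}$. ∎

### Proof of Theorem 4.2

*The order of the clique number.* If $\ell\ge\frac12n\log n$, then (A.3) and the matching lower bound show that $\kappa/s_*\to1$ in probability.

If $n^{3/5}\le\ell\le\frac12n\log n$, then (A.1) and the matching lower bound show that whp $\kappa^2/s_*^2$ is within $o(1)$ of a limiting maximiser of (A.2). Indeed, if $\sigma^2$ stays away from these maximisers, then for each $\theta$ either $\max\Phi-\Phi(\theta)$ or $D(\theta,\sigma)$ is bounded away from zero.

When $\lambda=\infty$, the limiting maximiser is $1$, and (iii) follows in both ranges. When $\lambda\le0$, we have $R\to0$ and the maximiser is $0$.

When $0<\lambda<\infty$, we have $R\to2(3\lambda/e)^{3/2}$ and $s_*\sim(3\lambda)^{1/2}n^{1/3}$. Write $\Phi(\theta)-\Phi(0)=\theta\{\log R+\chi(\theta)\}$, where
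$$\chi(\theta)=\frac12\log\theta-\frac{1-\theta}\theta\log(1-\theta),\qquad\chi'(\theta)=\frac{3\theta/2+\log(1-\theta)}{\theta^2}.$$
The function $\chi$ has its unique maximum at $\theta_c$, with value $\frac12\log\theta_c+\frac32(1-\theta_c)$. The limit of $\log R+\chi(\theta_c)$ thus has the sign of $\lambda-\lambda_c$. So the only maximiser is $0$ when $\lambda<\lambda_c$, and the maximisers are $0$ and $\theta_c$ when $\lambda=\lambda_c$.

When $\lambda>\lambda_c$, the maximiser is interior. The equation $\Phi'=0$ reads $\theta(1-\theta)^2=e^{-3}R^{-2}$, whose right side tends to $1/(108\lambda^3)$. Its larger root is the local maximum. This proves (ii).

For the rest of the proof, let $\lambda\le\lambda_c$, so that $\ell\le\ell_0:=n^{2/3}\log n$ for large $n$.

*The total rank.* We claim that whp $r(\tilde G_m)\le10\ell_+$, where $\ell_+=\max(\ell,n^{3/5})$.

Let $q_0=\max(1,n-m)$. Then $N(m)\ge M(0,q_0)$. This is clear if $m<n$, and otherwise follows by adding triangles to a tree with Lemma 3.5(ii).

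A graph of total rank $r>10\ell_+$ has $q=r-\ell\ge q_0+4r/5$ components, and $M(0,q)\le M(0,q_0)/(q-q_0)!$ by Lemma 3.5(iii). Apply (3.2) and Lemma 3.4(ii) with $u=r^{-2/3}$, noting that $r\le k^*(u)$ and $nu\le r$. The probability of total rank $r$ is then at most
$$\frac{u^{-r}\exp(n\sum_{k\le r}\beta_ku^k)}{\lceil4r/5\rceil!}\le(Cr^{2/3-4/5})^r.$$
Summing over $r$ proves the claim.

*Excluding intermediate blocks.* Let $\mathcal E$ be the event that $r\le10\ell_0$ and $\kappa\le s_1:=\lfloor n^{1/3}/100\rfloor$. If $\lambda<\lambda_c$, then $\mathcal E$ holds whp. For $\ell\ge n^{3/5}$ this follows from the two preceding steps, and for smaller $\ell$ from the claim and the inequality $\binom{\kappa-1}2\le r$. If $\lambda=\lambda_c$, then whp either $\mathcal E$ or the conclusion of (ii) holds. It remains to show that the probability that $\mathcal E$ holds and some block has rank at least $4$ tends to zero.

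Put $u=30\ell_0/n$, so that $u\le u_{s_1}$ for large $n$. Suppose that graphs with profile $a+\tau$ and $q$ components have $m$ edges and lie in $\mathcal E$, and let $k=k_\tau$. By Lemma 3.5(i), their number is at most $n\gamma_\tau M(a,q)$. We now restore the $k$ missing edges. Applying part (ii) or part (iii) of that lemma $k$ times gives
$$M(a,q)\le\begin{cases}u^kM(a+k\triangle,q),&q\le n/10,\\ u^kM(a,q-k),&q>n/10.\end{cases}$$
The graphs counted on the right have $m$ edges, and for fixed $\tau$ each of the two maps on pairs $(a,q)$ is injective. So the probability that $\mathcal E$ holds and a block of type $\tau$ occurs is at most $2n\gamma_\tau u^k$. By Lemma 3.4(i), the sum over the relevant types is
$$2n\sum_{k\ge4}\beta_{k,\le s_1}u^k=O(nu^4)=o(1).$$
A block containing five mutually adjacent vertices has rank at least $6$, so this completes the proof. ∎

### Proof of Theorem 4.4

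Keep the notation $d$, $L$ and $s_*$ of the proof of Theorem 4.1(ii). Let $\eta>0$ be a small constant depending on $\varepsilon$, and define the ranges of integers
$$I=[(1-\eta)s_*,(1+\eta)s_*],\qquad I^+=[(1-\eta)s_*,(1+\eta)^2s_*].$$
For $s\in I^+$, put $X_s=s(n-s)$, $m_s=m-\binom s2$, $\psi_s=m_s/X_s$ and $\rho_s=\psi_s/(1-\psi_s)$. Uniformly in $s$,
$$s\rho_s\sim s\psi_s\sim d,\quad\log\frac1{\rho_s}\sim L,\quad n\rho_s=(1+O(\eta))sL,\quad\frac{n\rho_s^2}{\log n}\to\infty.\tag{A.4}$$
The last relation holds because $n\rho_s^2$ is of order $dL$.

We have $S(s)\le\binom ns\{N(m,s)+N(m,s+1)\}$, and $\binom ns=e^{o(m)}$. So (A.3) shows that both $\sum_{s\notin I}N(m,s)$ and $\sum_{s\notin I}S(s)$ are $o(N(m))$.

For $s\in I^+$, choose uniformly one of the pairs counted by $S(s)$. The probability that some vertex outside $K$ has more than $s/2$ neighbours is at most $n2^s\psi_s^{s/2}=o(1)$. When there is no such vertex, $K$ is the unique largest clique. The number of split graphs with $m$ edges is therefore at least $(1-o(1))\sum_{s\in I^+}S(s)$, and at most $\sum_{s\in I}S(s)+o(N(m))$.

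*Part (i).* Choose $K$ of size $s\in I$ and distinct vertices $u,v\notin K$. Make $K$ complete, join $v$ to $u$ only, and place the other edges between $K$ and $V\setminus(K\cup\{v\})$. The number of such configurations, divided by $S(s)$, is
$$(n-s)(n-s-1)\binom{X_s-s}{m_s-1}\Big/\binom{X_s}{m_s}=n^2\psi_se^{-(1+o(1))d}.$$
This tends to infinity, because $\psi_s\ge cn^{-1/2}$ and $d\le(\frac32-\varepsilon)\log n$.

As before, in almost all configurations no vertex outside $K$ has more than $s/2$ neighbours in $K$. The graph is then decomposable, determines $K$, and arises at most twice. It is not split, since $uv$ and a suitable edge of $K$ form an induced pair of disjoint edges. This proves (i).

*Part (ii).* It suffices to show that the nonsplit graphs with clique number in $I$ number $o(\sum_{s\in I^+}S(s))$. Since $n^2\psi_s=O(n^{3/2}(dL)^{1/2})$, for small $\eta$ we have
$$\xi:=\max_{s\in I}n^2\psi_se^{-(1-3\eta)d}\to0.$$
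For each graph with clique number $s\in I$, fix a largest clique $K$ and a perfect ordering starting with it. Call $v\notin K$ *low* if $w_v\le\eta s$, *high* if $w_v\ge s-s/(2d)$, and *middle* otherwise.

*Case 1: all vertices outside $K$ are low.* If the graph is not split, then some number $j\ge1$ of vertices have $P(v)\not\subseteq K$. By Lemma 3.1, each has at most $n\binom{\lfloor\eta s\rfloor}{w_v-1}$ choices. Put $x=s-\lfloor\eta s\rfloor$. Summing over widths, the number of such graphs is at most
$$\binom ns\sum_{j\ge1}n^{2j}\binom{X_s-jx}{m_s-j}.$$
As $j\le n=o(m)$,
$$\binom{X_s-jx}{m_s-j}\Big/\binom{X_s}{m_s}\le\psi_s^j\Big(1-\frac{m_s-j}{X_s-j}\Big)^{j(x-1)}\le\big(\psi_se^{-(1-3\eta)d}\big)^j.$$
The count is therefore $O(\xi)S(s)$.

*Case 2: some vertex outside $K$ is not low.* Let $h$ be the number of high vertices. Put $s'=s+h$ if $h\le\eta s$, and $s'=s$ otherwise, and let $\rho=\rho_{s'}$. We compare with $S(s')$. A binomial distribution with integer mean has its mode there, so
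$$S(s')\ge n^{-2}\binom n{s'}\rho^{-m_{s'}}(1+\rho)^{X_{s'}}.\tag{A.5}$$

In Lemma 3.1, insert the factor $\rho^{-m_s}\prod_{v\notin K}\rho^{w_v}=1$. Fix the high and middle vertices and their widths, and write $x_u=s-w_u\ge1$. The sum of $f_v\rho^{w_v}$ over the possible widths of a low vertex is at most
$$\Lambda=(1+\rho)^s+\rho\sum_{u\text{ not low}}(1+\rho)^{w_u}+n\rho(1+\rho)^{\eta s}.$$
The last term is $O(\xi/n)(1+\rho)^s$. There are at most $n-s'$ low vertices, so together they contribute at most
$$\Lambda^{n-s'}\le2(1+\rho)^{s(n-s')}\Big\{1+\rho\sum_{u\text{ high}}(1+\rho)^{-x_u}\Big\}^{n-s'}\prod_{u\text{ middle}}\exp\{n\rho(1+\rho)^{-x_u}\}.\tag{A.6}$$
A vertex that is not low has
$$f_u\rho^{w_u}\le n\binom s{w_u}\rho^{w_u}\le n2^s\rho^{w_u}=e^{-(1+o(1))w_uL}.$$

We first sum over the middle vertices, assigning to each its factor in (A.6). By (A.4), the exponent $n\rho(1+\rho)^{-x_u}$ is $o(sL)$ if $w_u\le0.9s$. For every middle vertex it is at most $(e^{-1/2}+O(\eta))sL\le0.7sL$. Allowing for the choice of its label and width, each middle vertex thus contributes at most $e^{-\eta sL/2}\le n^{-10}$. The sum over sets of middle vertices is therefore at most $2$, and the sum over nonempty sets is $O(n^{-10})$. In particular, by (A.5), the graphs with $h=0$ number $O(n^{-8})S(s)$.

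Next suppose that $h>\eta s$. Since $h\le2m/s$, the expression in braces in (A.6) is $O(dL)$, and its $n$th power is $e^{o(m)}$. Each high vertex contributes at most $e^{-sL/2}$, including the choice of its label and width. These graphs therefore number at most $e^{o(m)-\eta s^2L/2}S(s)\le e^{-cm}S(s)$.

Finally, suppose that $1\le h\le\eta s$, and let $x=\sum_{u\text{ high}}x_u\ge h$. We use
$$\binom ns\binom{n-s}h\le n^h\binom n{s'},\qquad\binom s{w_u}\le n^{x_u},\qquad\frac1\rho\le n,\qquad m_s-m_{s'}=sh+\binom h2.$$
Also $\rho x_u\le1$ for high vertices, so $(1+\rho)^{-x_u}\le1-\rho x_u/2$. By (A.5) and (A.6), the number of graphs with a given sequence $(x_u)$ is at most $O(n^2)S(s')B$, where
$$B=n^{4x}\rho^{-\binom h2}Q^{n-s'},\qquad Q=\frac{1+h\rho-\rho^2x/2}{(1+\rho)^h}.$$
We claim that $B\le n^{-10x}$.

If $h\rho\le1$, then $1+h\rho+\binom h2\rho^2\le(1+\rho)^h\le e$. Hence $Q\le\exp[-\rho^2\{x+\binom h2\}/6]$, and the claim follows from $n\rho^2/\log n\to\infty$.

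If $h\rho>1$, then $Q\le e^{-h\rho/4}$. Since $x\le h/\rho$, we have $x\log n=o(nh\rho)$. By (A.4), $\binom h2\log(1/\rho)=O(\eta)nh\rho$. The claim again follows when $\eta$ is small.

Summing over $(x_u)$ gives $O(n^2)(2n^{-10})^hS(s+h)$. Summing over $h$ and $s$ then gives $O(n^{-8})\sum_{s'\in I^+}S(s')$.

Hence $\tilde G_m$ is whp split. The formula for $N(m)$ follows from the two bounds on the number of split graphs given above. ∎

### Proof of Theorem 5.1

Put $T=\frac12n\log n$ and $m_*=n^2\rho^2/\log(1/\rho)$. Suppose first that $\rho\ge\rho_c$ and $\rho\to0$.

If $m>2n^2\rho$, then $N(m)\rho^m\le\{en^2\rho/(2m)\}^m\le(e/4)^m$, which is negligible. If $n+T\le m\le2n^2\rho$, write $m=xm_*$. By Theorem 4.1(ii),
$$\log\{N(m)\rho^m\}=\frac{xm_*}2\Big\{\log\frac ex+\log\frac{2\log(1/\rho)}{\log(n^2/m)}+o(1)\Big\}.\tag{A.7}$$
The second logarithm is nonpositive for $x\le1$, is $o(1)$ on compact subsets of $(0,\infty)$, and is always at most $\log3$. So the maximum of (A.7) is $(\frac12+o(1))m_*$, and the value is smaller by $cm_*$ when $x$ is bounded away from $1$.

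We next show that, uniformly in $m$,
$$N(m)\rho_c^m\le e^{(1+o(1))T}.\tag{A.8}$$
For $m\ge n+T$, this follows from the preceding paragraph, as $m_*\sim2T$ at $\rho=\rho_c$.

Choose $\delta>0$ with $\delta n\log n\le k^*(\rho_c)$. By (3.2) and Lemma 3.4(ii), the sum of the left side of (A.8) over $m\le\delta n\log n$ is at most
$$n^{n-2}\rho_c^{n-1}\exp\{1/\rho_c+O(n\rho_c)\}=e^{(1+o(1))T}.$$
In the remaining range, write $m=\mu n\log n$ with $\delta\le\mu\le\frac12+o(1)$. Then (4.1) gives
$$\log\{N(m)\rho_c^m\}=T\{1+\mu\log(4\mu/e)+o(1)\}.$$
Since $4\mu<e$, this proves (A.8).

*Part (ii).* Write $\rho=b\rho_c$, with $b\ge1+\varepsilon$. By (A.8), the values $m\le n+T$ contribute at most $\exp\{(1+o(1))(1+\log b)T\}$ to $Z(\rho)$. On the other hand, $m_*/2\ge b^2T$, and $(1+\log b)/b^2$ is bounded away from $1$. These values are therefore negligible.

It follows from (A.7) that $\log Z(\rho)\sim m_*/2$ and that $e(\tilde G)/m_*\to1$ in probability. Theorem 4.2(iii) now gives the clique number.

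*Part (i).* We first show that whp $e(\tilde G)\le\delta n\log n$. As $e(\tilde G)$ is stochastically increasing in $\rho$, we may take $\rho=(1-\varepsilon)\rho_c$ for this purpose. Counting trees gives $Z(\rho)\ge n^{n-2}\rho^{n-1}=e^{(1-o(1))T}$. By (A.8), the values $m>\delta n\log n$ have total probability at most $(1-\varepsilon)^{\delta n\log n}e^{o(T)}\to0$.

Thus, for any $\rho\le(1-\varepsilon)\rho_c$, whp every block has rank at most $k^*(\rho_c)$. By (5.1) and Lemma 3.4(ii), the expected number of blocks with rank between $3$ and $k^*(\rho_c)$ is $O(n\rho_c^3)=o(1)$. So whp all blocks have rank at most $2$, which gives $\kappa(\tilde G)\le3$. By (5.1) again, the blocks of rank at most $2$ have expected total rank $O(n\rho)$. Since $e(\tilde G)\le n+r(\tilde G)$, the proof is complete. ∎
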